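# Geodesics of convex tube domains from one Schwarz–Pick inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pflug–Zwonek theorem on the boundary behaviour of geodesics in convex tube domains. Differentiating the Schwarz–Pick inequality once gives the boundary values of the real part of a complex geodesic. The geodesic is then a continuous map plus at most two explicit logarithms. We also give a direct proof, in every dimension, of their necessary condition for Gromov hyperbolicity.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T=\partial\mathbb D$, and $m$ the normalized arc length on $\mathbb T$. Write $z\cdot w=\sum z_jw_j$. For a convex domain $\Omega\subset\mathbb R^n$ put $T_\Omega=\Omega+i\mathbb R^n$.

A *complex geodesic* is a holomorphic map $f:\mathbb D\to T_\Omega$ with a holomorphic left inverse $F:T_\Omega\to\mathbb D$. A *real geodesic* is an isometric embedding of $(-1,1)$, with the Poincaré distance, into $T_\Omega$, with the Kobayashi distance $k_{T_\Omega}$.

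We call $\Omega$ *strictly convex* if $\partial\Omega$ contains no segment. If $\Omega$ is also bounded and $v\in\mathbb R^n\setminus\{0\}$, then $x\mapsto v\cdot x$ has a unique maximum point $p(v)\in\partial\Omega$ on $\overline\Omega$. The map $p$ is continuous and depends only on $v/|v|$. If $\partial\Omega$ is $C^2$ with positive curvature, then $p$ is $C^1$, since on the unit sphere it inverts the Gauss map.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be bounded and strictly convex, with $p$ Hölder continuous on the unit sphere. Every complex geodesic of $T_\Omega$ has the form*

$$
f(\lambda)=f_0(\lambda)+\frac i\pi\sum_{\xi\in Z}J_\xi\log(1-\bar\xi\lambda), \tag{1}
$$

*where $f_0$ is continuous on $\overline{\mathbb D}$, the set $Z\subset\mathbb T$ has at most two points, and $J_\xi\in\mathbb R^n\setminus\{0\}$. Moreover:*

**(a)** *$f$ extends continuously to $\overline{\mathbb D}\setminus Z$, and $\operatorname{Re}f(\mathbb T\setminus Z)\subset\partial\Omega$.*

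**(b)** *For $\xi\in Z$, the limits $x_\pm=\lim_{t\to0^\pm}\operatorname{Re}f(\xi e^{it})\in\partial\Omega$ exist, and $x_+-x_-=J_\xi$. As $\lambda\to\xi$ along the radius, or along any hyperbolic geodesic,*

$$
\operatorname{Re}f(\lambda)\to\frac{x_++x_-}2,\qquad
\frac{\operatorname{Im}f(\lambda)}{\log|\lambda-\xi|}\to\frac{J_\xi}\pi .
$$

**(c)** *If $Z=\{\xi_0,\xi_1\}$ has two points, then $\operatorname{Re}f$ is constant on each arc of $\mathbb T\setminus Z$, and $J_{\xi_1}=-J_{\xi_0}$.*

**(d)** *Every real geodesic has limits in $\overline{T_\Omega}\cup\{\infty\}$ at $\pm1$. If both are finite, they are distinct. If both are infinite, the two ends escape in opposite directions.*

**(e)** *If $n\ge2$, each of the cases $|Z|=0,1,2$ occurs.*

This contains the regularity theorem of Pflug and Zwonek [PZ, Theorem 12], whose three alternatives are $|Z|=0,1,2$. Two points of its wording need comment.

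* The arXiv text assumes that $\Omega$ is bounded, $C^2$ and "strictly convex". Its proof uses that the Gauss map is a diffeomorphism, which means positive curvature. This hypothesis is explicit in [Zw]. Section 3 shows that the statement is false if one only excludes boundary segments.
* It says that the vector $\operatorname{Im}f$ tends to "$\infty$ or $-\infty$" at $\xi\in Z$. Formula (1) makes this precise: $v\cdot\operatorname{Im}f$ tends to $\infty$ or $-\infty$ if $v\cdot J_\xi\ne0$, and stays bounded otherwise.

The other headline result of [PZ] is the case $n=2$ of the following theorem [PZ, Corollary 5].

**Theorem 2.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a convex domain containing no line. If $(T_\Omega,k_{T_\Omega})$ is Gromov hyperbolic, then $\Omega$ is strictly convex and has $C^1$ boundary.*

The absence of lines says exactly that $k_{T_\Omega}$ is a distance. A half-plane shows that it is needed.

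### Previous proofs

The only proof of the regularity theorem that I know is that of [PZ]. It starts from Zając's characterization of geodesics in tubes [Za1, Za2]. For bounded bases, the necessary condition is obtained from a growth estimate for self-maps of the disc, membership of the dual map in $H^1$, and almost-everywhere boundary values. The sufficient condition requires constructing a left inverse. Pflug and Zwonek then classify the spherical projections of ellipses into four types, apply local regularity theory for conjugate functions, and estimate a singular integral at a jump.

Nikolov [N] recently proved continuous extension of complex geodesics in bounded $\mathbb C$-strictly convex domains. This does not cover tubes, which are unbounded and, for $n\ge2$, not $\mathbb C$-strictly convex [NZ].

For Theorem 2, [PZ] combines a blow-up criterion with Zimmer's theorem on analytic discs in the boundary [Zi1]. The statement for all $n$ follows from Zimmer's comparison with the Hilbert metric [Zi2, Proposition 19.1] and the results of Karlsson and Noskov [KN].

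### What is new

The main simplification is the interior inequality (4) below. It comes from a single computation, which also shows that the dual map is quadratic. It gives actual limits of $\operatorname{Re}f$ at all but two points of $\mathbb T$. Subtracting logarithms then treats the three alternatives together.

We use no Hardy spaces, boundary measures, almost-everywhere limits or classification of ellipses. The argument also yields formula (1) under a weaker hypothesis on $\Omega$. Our proof of Theorem 2 treats corners and segments by the same comparison with a quadrant, without the theorems of Zimmer or Karlsson–Noskov.

No result of [PZ], [Za1] or [Za2] is assumed. Parts (a)–(c) use only elementary complex analysis. For (d) and (e) we use, as [PZ] does, the classical existence theorem for geodesics ([L], [JP, Chapter 11]; see also [Zw, §1.1] for tubes).

> **Lempert's theorem.** In a convex domain containing no complex line, any two points lie on a complex geodesic. For any point $z$ of the domain and any vector $X\ne0$, there is a complex geodesic $q$ with $q(0)=z$ and $q'(0)=cX$ for some $c>0$.

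Some ideas are borrowed. The variation $\varphi_t$ in Step 1 appears in [Za1], where a different estimate is applied to it. Inequality (2) is the infinitesimal Schwarz–Pick inequality familiar from semigroup theory (see [A]). The averaging argument in Step 4 follows [CZ] and [PZ].

## 2. Proof of Theorem 1

Let $f$ be a complex geodesic with left inverse $F$. Put $u=\operatorname{Re}f$ and

$$
h=\Big(\frac{\partial F}{\partial z_1},\dots,\frac{\partial F}{\partial z_n}\Big)\circ f .
$$

Then $h\cdot f'=1$. In particular, $h\not\equiv0$.

### Step 1. The inequality

Fix $z\in T_\Omega$. By convexity, $\varphi_t=F\circ\big(f+t(z-f)\big)$ maps $\mathbb D$ into itself for $0\le t\le1$. We have $\varphi_0=\mathrm{id}$, and

$$
G_z:=\partial_t\varphi_t|_{t=0}=h\cdot(z-f),\qquad G_z'=h'\cdot(z-f)-1 .
$$

The Schwarz–Pick lemma gives

$$
|\varphi_t(\lambda)|^2+(1-|\lambda|^2)\operatorname{Re}\varphi_t'(\lambda)\le1,
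$$

with equality at $t=0$. Differentiating at $t=0$, we get

$$
\operatorname{Re}\big[\,2\bar\lambda G_z(\lambda)+(1-|\lambda|^2)G_z'(\lambda)\big]\le0. \tag{2}
$$

With $N(\lambda):=2\bar\lambda h(\lambda)+(1-|\lambda|^2)h'(\lambda)$, this reads

$$
\operatorname{Re}\big[N(\lambda)\cdot(z-f(\lambda))\big]\le1-|\lambda|^2. \tag{3}
$$

Since $\operatorname{Im}z\in\mathbb R^n$ is arbitrary, (3) forces $N(\lambda)$ to be real. Hence

$$
\boxed{\,N(\lambda)\cdot\big(x-u(\lambda)\big)\le1-|\lambda|^2\qquad(x\in\Omega,\ \lambda\in\mathbb D).\,} \tag{4}
$$

By its definition, $N$ satisfies $\partial_{\bar\lambda}^2N=0$. Being real, it also satisfies

$$
0=\partial_\lambda^2N=(1-|\lambda|^2)h'''.
$$

So $h$ is a polynomial of degree at most two, and $N$ is continuous on $\overline{\mathbb D}$. On $\mathbb T$, the map $N(\xi)=2\bar\xi h(\xi)$ is an $\mathbb R^n$-valued trigonometric polynomial of degree at most one. Its zero set $Z\subset\mathbb T$ has at most two points.

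### Step 2. Boundary values

Let $\xi\in\mathbb T\setminus Z$. By (4), every cluster value of $u$ at $\xi$ maximizes $N(\xi)\cdot x$ on $\overline\Omega$. Therefore

$$
\lim_{\lambda\to\xi}u(\lambda)=p(N(\xi))=:g(\xi). \tag{5}
$$

Since $u$ is bounded and harmonic, dominated convergence shows that it is the Poisson integral of $g$. In particular $g$ is not constant, because $u(0)\notin\partial\Omega$.

Now let $\xi\in Z$. There are $A,B\in\mathbb R^n$ with

$$
N(\xi e^{it})=A\sin t+B(1-\cos t)=2\sin\tfrac t2\,\big(A\cos\tfrac t2+B\sin\tfrac t2\big).
$$

So, off $Z$,

$$
g(\xi e^{it})=p\big(A\cos\tfrac t2+B\sin\tfrac t2\big),\qquad 0<t<2\pi. \tag{6}
$$

As $g$ is not constant, $A\ne0$. Thus $g$ has the one-sided limits $x_\pm=p(\pm A)$ at $\xi$. The jump $J_\xi:=x_+-x_-$ is nonzero, since $A\cdot J_\xi>0$.

If $Z$ has a second point, then $B$ is a multiple of $A$. In that case $g=p(A)$ on one arc and $g=p(-A)$ on the other. This proves (c).

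### Step 3. Removing the jumps

The function $L(\lambda)=\frac i\pi\log(1-\lambda)$ has bounded real part $-\frac1\pi\arg(1-\lambda)$. Its boundary values

$$
\operatorname{Re}L(e^{it})=\frac{\pi-t}{2\pi},\qquad0<t<2\pi,
$$

jump by $+1$ at the point $1$. Define $f_0$ by (1). Then $\operatorname{Re}f_0$ is the Poisson integral of a function $g_0$ with no jumps. By (5) and (6), $g_0$ is piecewise Hölder. Hence it is Hölder on $\mathbb T$, with some exponent $\alpha>0$.

For $\eta\in\mathbb T$ and $0\le r<1$, the Schwarz integral formula gives

$$
f_0(r\eta)=i\operatorname{Im}f_0(0)+g_0(\eta)+\int_{\mathbb T}\frac{\zeta+r}{\zeta-r}\big(g_0(\eta\zeta)-g_0(\eta)\big)\,dm(\zeta). \tag{7}
$$

Since $|\zeta-1|\le2|\zeta-r|$, the integrand is bounded by the integrable function $C|\zeta-1|^{\alpha-1}$. By dominated convergence, the right side is continuous in $(r,\eta)\in[0,1]\times\mathbb T$. So $f_0$ is continuous on $\overline{\mathbb D}$, which proves (1) and (a).

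For $\xi\in Z$, the map $f(\lambda)-J_\xi L(\bar\xi\lambda)$ is therefore continuous at $\xi$. Its real part there is $x_+-J_\xi/2=(x_++x_-)/2$. Also $\operatorname{Im}L(\bar\xi\lambda)=\frac1\pi\log|\lambda-\xi|$, and $\operatorname{Re}L(\bar\xi\lambda)\to0$ when $\lambda\to\xi$ orthogonally to $\mathbb T$. This proves (b), and completes the description of complex geodesics at the boundary.

### Step 4. Real geodesics

Let $\gamma$ be a real geodesic. For $s<t$, Lempert's theorem gives a complex geodesic $f_{st}$ that, after reparametrization, agrees with $\gamma$ at $s$ and $t$. Let $F$ be a left inverse of $f_{st}$, and let $s<r<t$.

The map $F\circ\gamma$ does not increase distances and fixes $s$ and $t$, so it fixes $r$. Thus $F\circ f_{sr}$ has two fixed points and is the identity. Put $q=(f_{sr}+f_{st})/2$. Then $F\circ q$ fixes $s$ with derivative $1$, so it is also the identity.

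By (5), the real parts of $f_{sr}$, $f_{st}$ and their midpoint $q$ all have boundary values in $\partial\Omega$, off a finite set. Strict convexity forces these values to coincide. Since the maps agree at $s$, we get $f_{sr}=f_{st}$. In the same way $f_{rt}=f_{st}$. Hence all the $f_{st}$ are one complex geodesic $f$, and $\gamma=f|_{(-1,1)}$.

By (a)–(c), it remains to exclude a common finite limit $w=f(1)=f(-1)$. By continuity in $z$, inequality (2) holds for $z=w$. For real $\lambda=r$, it says that

$$
\psi(r)=\frac{\operatorname{Re}G_w(r)}{1-r^2}
$$

is nonincreasing on $(-1,1)$. But $G_w(r)\to0$ and $G_w'(r)\to-1$ as $r\to\pm1$. L'Hôpital's rule gives $\psi(r)\to\pm\frac12$ as $r\to\pm1$, a contradiction. This proves (d).

### Step 5. All three cases occur

Let $N(e^{it})$ be one of

$$
e_1\cos t+e_2\sin t,\qquad e_1\sin t+e_2(1-\cos t),\qquad e_1\sin t,
$$

where $e_1,e_2$ are coordinate vectors. Then $g=p\circ N$ is nonconstant and piecewise continuous, with $0$, $1$ or $2$ jumps respectively. Let $f$ be holomorphic with real part $u$ equal to the Poisson integral of $g$. We show that $f$ is a complex geodesic.

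For each $v\neq0$ we have $v\cdot g\le v\cdot p(v)$, with strict inequality on some arc. So $v\cdot u<v\cdot p(v)$ on $\mathbb D$ for all $v\neq0$, which means $f(\mathbb D)\subset T_\Omega$. Consequently

$$
I:=\int_{\mathbb T}N\cdot(g-u(0))\,dm>0 .
$$

Since $N$ has degree one, $I$ is a real linear function of the Fourier coefficient $f'(0)=2\int\bar\zeta g(\zeta)\,dm(\zeta)$. In particular $f'(0)\ne0$.

Take a complex geodesic $q$ with $q(0)=f(0)$ and $q'(0)=cf'(0)$, $c>0$. If $F$ is a left inverse of $q$, the Schwarz lemma for $F\circ f$ gives $c\ge1$. By the linearity just noted,

$$
\int_{\mathbb T}N\cdot(g-\operatorname{Re}q)\,dm=(1-c)I\le0 .
$$

By the definition of $p$, the integrand is nonnegative, and off the zeros of $N$ it vanishes only where $\operatorname{Re}q=g$. Hence $q=f$. This proves (e). $\qquad\blacksquare$

## 3. Absence of boundary segments is not enough

Only Step 3 used the Hölder condition directly. For any bounded strictly convex base, $g_0$ is still continuous, so $\operatorname{Re}f_0$ is continuous on $\overline{\mathbb D}$. Splitting the integral in (7) at $|\zeta-1|=\delta$, with $\delta$ small, gives $f_0(r\eta)=o\big(\log\frac1{1-r}\big)$ uniformly in $\eta$. Thus (b), (c) and (e) hold for all such bases. Continuity of $\operatorname{Im}f_0$ can fail, even when the base is $C^\infty$.

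**Example.** Let

$$
\Omega=\{(x,y)\in\mathbb R^2:\ x^2+e^{-1/|y|}<e^{-2}\}.
$$

The function $e^{-1/|y|}$, extended by $0$ at $0$, is smooth and strictly convex on $[-\frac12,\frac12]$. So $\Omega$ is bounded, strictly convex and $C^\infty$.

Let $f=(f_1,f_2)$ be the geodesic of Step 5 with $N(e^{it})=(\cos t,\sin t)$ and $\operatorname{Im}f(0)=0$. Its real part is continuous on $\overline{\mathbb D}$.

Write $g(e^{it})=(x(t),y(t))$. The function $y$ is odd, and positive on $(0,\pi)$. As $t\to0^+$ we have $(x,y)\to(1/e,0)$. Computing the normal to $\partial\Omega$ gives, for small $t>0$,

$$
t\le\tan t=\frac{e^{-1/y}}{2xy^2}\le e^{-1/(2y)},\qquad\text{so}\qquad y(t)\ge\frac1{2\log(1/t)} .
$$

The integral of $1/(t\log(1/t))$ diverges at $0$. By Fatou's lemma,

$$
\operatorname{Im}f_2(r)=-\frac{2r}\pi\int_0^\pi\frac{y(t)\sin t}{|e^{it}-r|^2}\,dt\longrightarrow-\infty\qquad(r\to1^-).
$$

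So $f$ is unbounded although $\operatorname{Re}f$ has no jump. None of the three alternatives holds.

## 4. Proof of Theorem 2

For a pseudometric space $(X,d)$, let $S(X)$ be the supremum over all quadruples of

$$
d(x,z)+d(y,w)-\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}.
$$

Gromov hyperbolicity means $S(X)<\infty$. This expression is continuous in the six distances. Therefore:

> $(*)$ If the six distances of every quadruple in $Y$ are limits of those of quadruples in $X$, then $S(Y)\le S(X)$.

The blow-up criterion [PZ, Theorem 1] is $(*)$ with $Y$ the tangent cone of a domain $X$ at $0$, and the approximating quadruples $(x/t_k,y/t_k,z/t_k,w/t_k)$. This is also the proof given there, and I claim no simplification of it. The saving below comes from using affine maps in place of dilations.

Put $Q=(0,\infty)^2$ and $Q_R=(1/R,R)^2$. Suppose that $\Omega$ is not $C^1$ or not strictly convex.

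**Claim.** *There is a plane section $W=\Omega\cap P$ that, for every $R>1$, satisfies $Q_R\subset W\subset Q$ in suitable affine coordinates on $P$.*

*A corner.* If $\Omega$ is not $C^1$, then some boundary point, say $0$, has two supporting hyperplanes. So two independent linear forms are positive on $\Omega$. Choose a plane $P$ through $0$ and a point of $\Omega$ on which they remain independent.

The increasing union $\bigcup_{t>0}tW$ is an open sector of angle less than $\pi$, so it equals $Q$ in suitable linear coordinates. By compactness, $\overline{Q_R}\subset tW$ for large $t$. Multiply the coordinates by $t$.

*A segment.* Let $P$ contain a boundary segment and a point of $\Omega$. Since $\Omega$ contains no line, neither does $\overline W$. So we can choose coordinates $(s,y)$ in which $W\subset\{y>0\}$, and $\overline W\cap\{y=0\}$ is an interval that starts at $s=0$ and contains $s=1$.

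Fix $0<\varepsilon<R^{-2}$. The point $(-\varepsilon,0)$ lies outside $\overline W$, so some affine function $\ell$ vanishes there and is positive on $\overline W$. Normalize it by $\ell(0,0)=\sqrt\varepsilon<1/R$. Then $\ell(1,0)>1/\sqrt\varepsilon>R$.

In the coordinates $(\ell,y)$ we have $W\subset Q$. Also $W$ contains an open triangle whose base has $[1/R,R]\times\{0\}$ in its relative interior. Hence $W$ contains a rectangle $[1/R,R]\times(0,\delta)$. Multiply $y$ by $R/\delta$. This proves the claim.

The zero line of each coordinate misses the open convex set $\Omega$, so it lies in a hyperplane that misses $\Omega$. Thus both coordinates extend to affine functions on $\mathbb R^n$ that are positive on $\Omega$. Complexifying the parametrization of $P$ and these two functions, we obtain holomorphic maps

$$
T_{Q_R}\xrightarrow{\ \iota_R\ }T_\Omega\longrightarrow T_Q
$$

whose composition is the inclusion. Holomorphic maps do not increase the Kobayashi distance, so

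$$
k_{T_Q}(z,w)\le k_{T_\Omega}(\iota_Rz,\iota_Rw)\le k_{T_{Q_R}}(z,w),\qquad z,w\in T_{Q_R}.
$$

Both $T_Q$ and $T_{Q_R}$ are biholomorphic to the bidisc, and their distances are the maxima of the distances in the factors. The strips $\{1/R<\operatorname{Re}\lambda<R\}$ exhaust the right half-plane, so the right side tends to the left side as $R\to\infty$. By $(*)$, $S(T_\Omega)\ge S(T_Q)$.

Finally, $(s,t)\mapsto(e^{2s},e^{2t})$ embeds the plane with the maximum norm isometrically in $T_Q$. The four points $(\pm M,0)$, $(0,\pm M)$ give $S(T_Q)\ge2M$ for every $M>0$. Hence $S(T_\Omega)=\infty$. $\qquad\blacksquare$

## References

[A] M. Abate, *The infinitesimal generators of semigroups of holomorphic maps*, Ann. Mat. Pura Appl. 161 (1992), 167–180.

[CZ] A. Chavan, W. Zwonek, *Isometries in the diamond*, arXiv:2403.11031.

[JP] M. Jarnicki, P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, 2nd ed., de Gruyter, 2013.

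[KN] A. Karlsson, G. A. Noskov, *The Hilbert metric and Gromov hyperbolicity*, Enseign. Math. 48 (2002), 73–89.

[L] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981), 427–474.

[N] N. Nikolov, *Kobayashi visibility of $\mathbb C$-strictly convex domains*, arXiv:2612.15852.

[NZ] N. Nikolov, W. Zwonek, *Convexity properties of Kobayashi balls in Lempert domains*, arXiv:2611.36246.

[PZ] P. Pflug, W. Zwonek, *Regularity of complex geodesics and (non)-Gromov hyperbolicity of convex tube domains*, arXiv:1610.06010.

[Za1] S. Zając, *Complex geodesics in convex tube domains*, Ann. Sc. Norm. Super. Pisa (2015), 1337–1361; arXiv:1303.0014.

[Za2] S. Zając, *Complex geodesics in convex tube domains II*, arXiv:1406.0549.

[Zi1] A. Zimmer, *Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type*, Math. Ann. 365 (2016), 1425–1498.

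[Zi2] A. Zimmer, *Subelliptic estimates from Gromov hyperbolicity*, Adv. Math. 402 (2022), 108334; arXiv:1904.10861.

[Zw] W. Zwonek, *Complex geodesics in tube domains and their role in the study of harmonic mappings in the disc*, arXiv:2109.09019.
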